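# One reducer suffices: a short proof that MapReduce simulates the CRCW PRAM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich showed that MapReduce with reducers of size O(B) simulates a step of a P-processor combining CRCW PRAM in O(log_B P) rounds. His proof sends requests up implicit trees, stores return pointers, and sends answers back along them. We prove the theorem by repeating one two-line rule. The simulation never creates or destroys a record and stores no routes, so its resource bounds are immediate. Correctness rests on the fact that sliding the points of a grid toward zero, once along each axis, leaves a down-set.

## 1. The theorem and earlier proofs

**MapReduce.** We use the model of [4]. In each round, a map function gives every record a key, looking only at that record. For each key in use, a reducer receives the list of records with that key and outputs records for the next round. Nothing else survives the round. Both functions may depend on the round number.

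An algorithm is *memory-bound*, with integer parameter B ≥ 2, if every reducer's input, output and workspace take O(B) words. Its *message complexity* is the total size of all reducer inputs and outputs. Inside O(·), logarithms are taken to be at least 1.

**PRAM.** There are processors 1, …, P, each with O(1) words of state, and one-word cells 1, …, N. A word can hold a processor number or an address. In a step, each processor may read a cell, then computes, then may write to a cell. Concurrent reads are allowed. A cell that is written to receives the combination of the written values under a fixed commutative semigroup operation f.

As in [4, §5], a configuration is given as one numbered record for each processor and each cell. The appendix treats unnumbered input.

**Theorem** (Goodrich [4, Theorem 5.1]). *A memory-bound MapReduce algorithm can simulate T steps of this PRAM in O(T log_B P) rounds with message complexity O(T(N+P) log_B P).*

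### Earlier proofs

Karloff, Suri and Vassilvitskii [7] simulate a PRAM with one reducer per processor and one per cell. This is memory-bound for exclusive access. The difficulty is that far more than B processors may access one cell. I know of two earlier solutions.

* **Implicit trees.** Goodrich [4] places a B-ary tree above every cell, with the processors as leaves. Read requests climb the trees and leave return pointers. Answers descend along the pointers. Writes climb in a third phase. The same method appears as "invisible funnels" in Goodrich, Sitchinava and Zhang [5, Theorem 3.2]. It is the simplest earlier proof I know.
* **Sorting.** One sorts the requests by address and serves each run of equal addresses together. This is classical for PRAMs [10] and is used in massively parallel computation, for example in [1, Appendix E]. It relies on a sorting algorithm with the optimal number of rounds, such as [3], which is much harder than the theorem itself.

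### What is new

The contribution is the proof, in which a single rule serves both reads and writes without recording or retracing any route. It gives the following exact form of the theorem.

> Let L = ⌈log_B(P+1)⌉. For every B ≥ 2, there is a deterministic simulation taking 3LT rounds. Every round has exactly N+P records of O(1) words each, and every reducer receives and outputs at most B of them.

Two ingredients are classical, and both are proved below. Combining values along one grid axis at a time is standard on hypercubic networks [8]. Part (a) of our lemma is this fan-in, which also underlies Goodrich's write phase. Part (b) is the down-compression of extremal combinatorics, or the 0–1 case of the fact that sorting the columns of a matrix keeps its rows sorted (Gale and Karp [2]; see [9] for the history). I have not seen it used to simulate concurrent reads.

## 2. The proof

### The rule

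Consider a nonempty set of records at distinct *positions* in the grid {0, …, B−1}^L. Each holds a *value* from a commutative semigroup with operation ⊕. A *t-line* is a set of B grid points that agree in all coordinates except the t-th.

Successive rounds use the directions t = 1, …, L, 1, …, L. In a round with direction t, each record's key is the t-line containing it. A reducer that receives k records does two things.

> **Slide.** Change their t-th coordinates to 0, 1, …, k−1, keeping their order.
>
> **Share.** Give each of them the ⊕-sum of their k values.

Positions remain distinct, so k ≤ B always. A record at the origin never moves.

**Lemma.**

*(a) After L rounds, a record at the origin holds the ⊕-sum of all initial values.*

*(b) After L rounds, the occupied positions form a down-set: lowering coordinates of an occupied position gives an occupied position.*

*(c) If ⊕ is max, then after 2L rounds every record holds the largest initial value.*

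**Proof.** (a) For 0 ≤ t ≤ L, partition the records into *t-blocks* according to their initial coordinates t+1, …, L. The first t rounds do not change these coordinates. We claim that after t rounds, each t-block has a member whose first t coordinates are 0, and that this member holds the sum of the block's initial values.

For t = 0 the blocks are single records. For t > 0, a t-block is a disjoint union of (t−1)-blocks, whose distinguished members are exactly the records on one t-line. Round t sums their values and slides one of them to coordinate 0. This proves the claim, and t = L gives (a).

(b) Let e_s be the s-th unit vector. Say the records are *packed in direction s* if x − e_s is occupied whenever x is occupied and x_s > 0. Round s packs them in direction s.

A later slide in a direction t ≠ s keeps them so. Indeed, let ℓ be a t-line whose s-th coordinate is positive. Before the slide, the parallel line ℓ − e_s holds at least as many records as ℓ. After the slide, its occupied initial segment is therefore at least as long as that of ℓ.

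So after L rounds the records are packed in every direction, which is (b).

(c) By (b), no record moves after round L. Let y be an occupied position. Again by (b), all the points

  y⁽ᵗ⁾ = (y₁, …, y_t, 0, …, 0),  0 ≤ t ≤ L,

are occupied. By (a), the record at y⁽⁰⁾ holds the maximum after round L. Since y⁽ᵗ⁻¹⁾ and y⁽ᵗ⁾ lie on a common t-line, round L+t passes the maximum to y⁽ᵗ⁾. After round 2L it is at y⁽ᴸ⁾ = y. ∎

### Proof of the theorem

Add three fields to each of the N+P records: an address, a position and a value. Include the address in every key, so that the rule runs on a separate grid for each address. Unoccupied positions cost nothing. Let ⊥ be a new symbol that acts as an identity for ⊕.

At the start of each read or write, the records set their addresses and positions as follows.

* Cell a takes address a and sits at the origin.
* Processor i takes the address it is accessing, or the unused address 0 if it is idle. Its position is the list of the L base-B digits of i.

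Since 1 ≤ i ≤ P < B^L, records with the same address have distinct positions.

**To read,** each cell takes its contents as its value, and each processor takes ⊥. Run the rule for 2L rounds with ⊕ = max. By (c), every reader now holds the contents of its cell, and it performs its local computation.

**To write,** each writer takes the word it is writing as its value, and all other records take ⊥. Run the rule for L rounds with ⊕ = f. Each cell is still at its origin, so by (a) it holds the combination of the words written to it. It adopts this value as its contents unless the value is ⊥.

Setting the fields and using the results involve one record at a time, so they fit into the first map and the last reduce of each run. A PRAM step therefore takes 3L rounds. Every reducer receives at most B records and outputs the same records, updated. Every round thus carries exactly N+P records of O(1) words, a position being stored as one integer. The message complexity is O(LT(N+P)). ∎

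## 3. An example and a comparison

Take B = 2 and L = 3, with a cell at 000 and two readers at 011 and 111. Without sliding, neither reader would ever share a line with the cell. With sliding, the positions evolve as follows. A star marks a record that holds the cell's contents.

| After round | Cell | First reader | Second reader |
|---|---|---|---|
| 0 and 1 | 000★ | 011 | 111 |
| 2 | 000★ | 001 | 101 |
| 3 | 000★ | 001★ | 100 |
| 4 | 000★ | 001★ | 100★ |

In a tree, an answer must be told which branches lead to readers, and the return pointers supply that information. Here the readers move until they themselves occupy every point through which the answer must pass.

| | Implicit trees [4, §5] | This proof |
|---|---|---|
| Reducer rules | six, two in each of three phases | one, with ⊕ as a parameter |
| Records besides processors and cells | read requests, return pointers, answers, write requests | none |
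| Stored routing information | pointers at every visited node | none |
| Records in a round | depends on the phase and the access pattern | exactly N+P |

The last row also removes a difficulty in the accounting. In this model, stored data must be sent again in every round (see also [6, §1]). Suppose N = P and all processors read different cells. The procedure as written in [4] then creates P return pointers on each of about L levels and must carry them until the answers come back. This costs Θ(PL²) for one step, against the stated O(PL). The tree method can be repaired, for instance by keeping pointers only at branching nodes, but that takes a further argument. Our proof has no pointers to count.

## Appendix: unnumbered input

Goodrich numbers raw input once, by a randomized preprocessing step [4, Theorem 2.1]. We prove what is needed here so that nothing rests on his result. After the slides, the argument is the usual two-pass prefix computation, for which I claim no novelty.

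**Proposition.** *Suppose there are n ≥ 2 items and all mappers know a bound m with n ≤ m ≤ n^{O(1)}. With probability at least 1 − 1/n, the items can be numbered 1, …, n in O(log_B n) rounds, with n records per round and at most B per reducer.*

**Proof.** Let K = ⌈3 log_B m⌉. Give each item an independent uniform position in {0, …, B−1}^K. The probability that two positions coincide is at most n²/m³ ≤ 1/n. Assume that none do, and slide for K rounds. By part (b) of the lemma, the positions form a down-set.

Make every record *active*, with weight 1. For t = K, …, 1, group the records by t-lines. On each line, the first active record adds the weights of the other active records to its own. Those others keep their weights and become inactive. Because the positions form a down-set, the records still active after direction t are exactly those whose coordinates t, …, K are 0. At the end only the origin is active. It has weight n, and it takes the interval {1, …, n}.

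Now undo these rounds in the order t = 1, …, K. On each t-line containing an active record, that record reactivates the others. It gives each a piece cut from the end of its own interval, of length equal to the recipient's weight, and subtracts these weights from its own. Throughout, the intervals of the active records partition {1, …, n} and have lengths equal to their weights. Finally every record is active with weight 1, so each holds a different number. Intervals are stored by their endpoints, and the total is 3K rounds. ∎

If the processor records and blank cells are not supplied either, the record at the origin, which knows n, starts their creation by repeatedly splitting their index ranges into B parts. The whole setup takes O(log_B(N+P)) rounds with O(N+P) records each. This one-time cost is within the theorem's bounds whenever N is polynomial in 2PT, an upper bound on the number of cells the PRAM can touch.

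The proposition is also all that the BSP simulation [4, Theorem 3.1] requires. Once the input is numbered, one keys each stored word by its owner and each message by its recipient, and each superstep becomes one round.
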